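# A short proof of perfectoid splitting for smooth Calabi–Yau hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshikawa proved that a smooth Calabi–Yau hypersurface of degree $d$ over a complete unramified discrete valuation ring is perfectoid split if $p$ exceeds its relative dimension and $p\nmid d$. He proved a companion theorem on global $+$-regularity of Fano hypersurfaces. We prove both theorems directly, by computing the leading $p^\flat$-adic terms of a sequence of local cohomology classes. This replaces the splitting-order criteria and the graded perfectoid theory used in the original proofs. In the Calabi–Yau case we also remove the hypothesis $p\nmid d$.

## 1. Introduction

Throughout, $C$ is a complete discrete valuation ring of characteristic $0$ with maximal ideal $(p)$.

A quasi-compact separated scheme $X$ is *perfectoid split* [IY] if there is an affine morphism $\pi\colon Y\to X$ such that the $p$-adic completion of $Y$ is perfectoid and $\mathcal O_X\to\pi_*\mathcal O_Y$ is a filtered colimit of split maps. A normal integral projective $C$-scheme $X$ is *globally $+$-regular* if $\mathcal O_X\to\rho_*\mathcal O_Z$ splits for every finite surjection $\rho\colon Z\to X$ with $Z$ integral.

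### Previous results

Yoshikawa [Y1] proved the following two theorems. He had treated cones over Fermat Calabi–Yau hypersurfaces earlier, in [Y2].

**Theorem A.** *A smooth Calabi–Yau hypersurface of degree $d$ in $\mathbb P^N_C$ is perfectoid split if $p>N-1$ and $p\nmid d$.*

**Theorem B.** *Let $X_0$ be a smooth Fano hypersurface of degree $d$ in a well-formed weighted projective space $\mathbb P(q_0,\dots,q_N)$ over $C/p$, and put $Q=\sum q_i$. If $p\nmid d$ and $(Q-d)p^2+(p-N)d+Q>0$, then every lift of $X_0$ over $C$ is globally $+$-regular.*

As far as I know, the proofs in [Y1] are the only ones available. The proof of Theorem A has three parts.

1. The splitting-order sequence is bounded by a simultaneous induction that contains two nested descending inductions [Y1, Theorem 2.6].
2. A criterion converts this bound into perfectoid purity of the cone. It is proved in [Y2, §§3–4] through a family of auxiliary modules generalizing truncated Witt vectors.
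3. A local-to-global theorem from [IY], based on graded perfectoid rings, passes from the cone to $X$.

Theorem B also uses a criterion for BCM-regularity [Y2, Theorem 6.4].

### What is proved here

Give $x_0,\dots,x_N$ positive weights $q_0,\dots,q_N$, where $N\ge1$, and put $Q=\sum q_i$. Let $f\in C[x_0,\dots,x_N]$ be homogeneous of degree $d>0$ and nonzero modulo $p$. Put $f_i=\partial f/\partial x_i$ and $X=\operatorname{Proj}C[x]/(f)$.

Assume that the special fibre is *quasi-smooth*: over an algebraic closure of $C/p$, the polynomials $f,f_0,\dots,f_N$ have no common zero outside the origin.

**Main Theorem.** *Put $\varepsilon=0$ if $p\nmid d$, and $\varepsilon=\max q_i$ if $p\mid d$. Suppose that $d\le Q$ and*
$$(Q-d)p^2+(p-N)d+Q>\varepsilon.\tag{$*$}$$

*(a) The scheme $X$ is perfectoid split.*

*(b) If $d<Q$ and $N\ge2$, then $X$ is globally $+$-regular.*

If $d=Q$, then $0\le\varepsilon<d$, so $(*)$ says exactly that $p>N-1$. Thus (a) contains Theorem A and its weighted version [Y1, Theorem 3.2], without the hypothesis $p\nmid d$. Part (b) gives Theorem B, because abstract lifts are hypersurfaces (§6).

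The proof uses no result of [Y1], [Y2] or [IY]. The simplifications are these.

- The purity criterion is replaced by one leading-term computation in the tilt (Lemma 3). This is the main new step.
- The nested inductions are replaced by one differentiation rule and the choice of a first vanishing term (Lemma 2).
- The passage from the cone to $X$ needs no grading on the perfectoid ring (Lemma 5).
- The BCM-regularity criterion is replaced by the product rule for a factored polynomial (§5).

Several ideas are borrowed. Differentiating a Frobenius relation and comparing with the top degree of the Jacobian ring is the method of Bhatt and Singh [BSi], also used in [Y1]. The integers $s_e$ below are Yoshikawa's splitting orders. A weaker form of congruence (4) occurs in [Y2, §4]. Lemma 4 is a version of Fedder's argument [Fe].

### Notation and standard tools

Let $k$ be an algebraic closure of $C/p$. By Cohen's structure theory, the inclusion $C/p\subset k$ lifts to an embedding $C\to W(k)$, which we fix. Put
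$$A=W(k)[[x_0,\dots,x_N]],\qquad R=A/(f),\qquad S=k[x_0,\dots,x_N],\qquad a=Q-d.$$
Let $\mathfrak m$ be the maximal ideal of $A$. We use the following general facts about perfectoid rings.

**(P1)** There is a perfectoid, faithfully flat $A$-algebra $B$ in which $p$, $f$ and the $x_i$ have compatible systems of $p$-power roots. This is André's flatness lemma [BS, Theorem 7.14], applied to the $p$-adic completion of $A[p^{1/p^\infty},x_0^{1/p^\infty},\dots,x_N^{1/p^\infty}]$. Here $p$-complete flatness over $A$ implies flatness by [St, Tag 0912]. The criterion of [Y2] also uses this lemma.

**(P2)** The tilt $B^\flat$ of such a $B$ is a perfect $k$-algebra. An element $g\in B$ with a chosen system of roots gives $g^\flat\in B^\flat$. The element $t=p^\flat$ is a nonzerodivisor. Fontaine's map $\theta\colon W(B^\flat)\to B$ is a surjection of $W(k)$-algebras, with $\theta([g^\flat])=g$ and kernel $([t]-p)$. In particular $B^\flat/t=B/p$. See [BMS, §3].

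**(P3)** The $p$-adic completion of $B/(f^{1/p^\infty})$ is perfectoid. So is the $p$-adic completion of $P[1/g]$, for any perfectoid ring $P$ and $g\in P$. See [ČS, Proposition 2.1.11 and Corollary 2.1.6].

**(P4)** In (P1) one can take $B$ to be an algebra over the absolute integral closure $A^+$. Indeed, $A$ has a perfectoid big Cohen–Macaulay algebra that is an $A^+$-algebra [An, Theorem 1.2.1]. It is faithfully flat over $A$ because $A$ is regular.

Fact (P4) is used only for (b). Part (a) is proved in §§2–4, where a reader interested only in Theorem A may put $a=\varepsilon=0$.

## 2. A computation in characteristic $p$

Let $\phi$ be the Frobenius lift on $W(k)[x]$ with $\phi(x_i)=x_i^p$. Put $\Delta=(f^p-\phi(f))/p$, which is homogeneous of degree $pd$. We use the same letters $f,f_i,\Delta$ for their images in $S$, and put
$$I=(f,f_0,\dots,f_N)\subset S.$$
Writing $\partial_i=\partial/\partial x_i$, the chain rule gives
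$$\partial_i\Delta=f^{p-1}f_i-x_i^{p-1}f_i^p\qquad\text{in }S.\tag{1}$$

Let $E=H^{N+1}_{(x)}(S)$. Concretely, $E$ is the space of Laurent polynomials modulo the span of the monomials having some nonnegative exponent. The $\partial_i$ act on $E$, and so does the $p$-th power map $F$. The map $F$ is injective, and $\partial_iF=0$.

The socle of $E$ is spanned by $\xi=1/(x_0\cdots x_N)$, of degree $-Q$. Every nonzero element of $E$ has $\xi$ as a multiple.

**Lemma 1.** *If $\lambda\in E$ is nonzero and homogeneous and $I\lambda=0$, then*
$$\deg\lambda>-p^2a-(p+1)d.$$

*Proof.* The hypothesis forces $I\ne S$. We first check that $S/I$ vanishes in degrees greater than $(N+1)d-2Q+\varepsilon$.

If $p\nmid d$, Euler's identity gives $I=(f_0,\dots,f_N)$. So $S/I$ is an Artinian complete intersection, with top degree
$$\sum_i(d-q_i)-Q=(N+1)d-2Q.$$

If $p\mid d$, let $K_\bullet$ be the Koszul complex of $f_0,\dots,f_N$ over $S/(f)$. This ring is Cohen–Macaulay of dimension $N$, and $K_\bullet$ has homology of finite length. The local cohomology spectral sequence therefore makes $S/I=H_0(K_\bullet)$ a subquotient of $H^N_{(x)}(K_N)$. The module $K_N$ is free on generators of degrees $Nd-Q+q_i$, and $H^N_{(x)}(S/(f))$ has top degree $d-Q$. This gives the bound.

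Now write $\xi=g\lambda$ with $g$ homogeneous. Then $g\notin I$, so
$$\deg\lambda=-Q-\deg g\ \ge\ Q-(N+1)d-\varepsilon\ >\ -p^2a-(p+1)d.$$
The last inequality is $(*)$. ∎

**Lemma 2.** *There are integers $0\le s_e\le p-1$ and nonzero homogeneous elements $\lambda_e\in E$, for $e\ge0$, with $s_0=0$, $\lambda_0=\xi$ and*
$$\lambda_{e+1}=f^{\,p-1-s_{e+1}}\Delta^{s_e}F\lambda_e,\tag{2}$$
*such that*
$$\deg\lambda_e=-p^ea-(s_e+1)d,\qquad f\lambda_e=0,\qquad I\lambda_e=0\ \text{ if }s_e>0.$$

*Proof.* The three conditions hold for $e=0$. Suppose that $s=s_e$ and $\lambda=\lambda_e$ have been constructed. For $0\le m<p(s+1)$, write $m=u+pv$ with $0\le u<p$ and $0\le v\le s$, and put
$$\mu_m=f^u\Delta^vF\lambda.$$
The element $F\lambda$ is killed by $f^p$ and by each $\partial_i$. If $s>0$, it is also killed by each $f_i^p$. Hence (1) gives, for $m\ge1$,
$$\partial_i\mu_m=\begin{cases}u\,f_i\,\mu_{m-1}&\text{if }u>0,\\ v\,f_i\,\mu_{m-1}&\text{if }u=0.\end{cases}$$
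In both cases the integer coefficient is nonzero modulo $p$. Also, $f\mu_{m-1}$ equals $\mu_m$ in the first case and $0$ in the second. Therefore
$$\mu_m=0\quad\Longrightarrow\quad I\mu_{m-1}=0.\tag{3}$$

Let $m$ be the least index with $\mu_m=0$, or let $m=p(s+1)$ if there is none. Since $F$ is injective, $m\ge1$. Define
$$\lambda_{e+1}=\mu_{m-1}\ne0,\qquad s_{e+1}=p(s+1)-m\ge0.$$
Then
$$\deg\lambda_{e+1}=p\deg\lambda+(m-1)d=-p^{e+1}a-(s_{e+1}+1)d.$$
If $s_{e+1}=0$, then $f\lambda_{e+1}=f^p\Delta^sF\lambda=0$. If $s_{e+1}>0$, then $I\lambda_{e+1}=0$ by (3).

Next, $s_{e+1}<p$. For $e=0$ this holds because $s_1=p-m$. For $e\ge1$, the inequality $s_{e+1}\ge p$ would contradict Lemma 1. Finally, $m-1=(p-1-s_{e+1})+ps$, which gives (2). ∎

## 3. The leading term in the tilt

Fix $B$ and systems of roots as in (P1). Put $t=p^\flat$ and $y=f^\flat$.

Map $W(k)[x]$ to $W(B^\flat)$ by $x_i\mapsto[x_i^\flat]$. This map commutes with Frobenius, and its composite with $\theta$ is the structure map to $B$. Modulo $p$, it makes $B^\flat$ an $S$-algebra. Note that the image of $f$ in $B^\flat$ is $f(x^\flat)$, which need not equal $y$.

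We claim that there is $z\in B^\flat$ such that
$$y=f-tz,\qquad z^p\equiv\Delta\pmod{(ty,\ t^p)}.\tag{4}$$

Put $\omega=[t]-p$. By (P2), $f=[y]+\omega\zeta$ for some $\zeta\in W(B^\flat)$. Modulo the ideal $p\cdot(p,\ [y]\omega,\ \phi(\omega))$ we have
$$f^p\equiv[y]^p+\omega^p\zeta^p,\qquad \phi(f)\equiv[y]^p+\phi(\omega)\zeta^p,\qquad \omega^p-\phi(\omega)\equiv p.$$
Thus $p\Delta\equiv p\zeta^p$ modulo this ideal. Since $W(B^\flat)$ is $p$-torsion-free, we may divide by $p$ and then reduce modulo $p$. This gives (4), with $z=\zeta\bmod p$.

Now put $M=E\otimes_SB^\flat$, with Frobenius $F(\lambda\otimes b)=F\lambda\otimes b^p$. We write $\lambda$ for $\lambda\otimes1$. The ring $B^\flat/t=B/p$ is faithfully flat over $k[[x]]$, which has two consequences.

- Multiplication by $t$ is injective on $M$, since $\operatorname{Tor}_1^S(E,B^\flat/t)=0$.
- The map $E\to M/tM=E\otimes_SB/p$ is injective.

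**Lemma 3.** *Define $\nu_0=0$ and $\nu_{e+1}=p\nu_e+s_{e+1}$, so that $\nu_e<p^e$. For every $e\ge0$ there is $w_e\in M$ with*
$$y^{p^e-1}F^e\xi=t^{\nu_e}w_e,\qquad w_e\equiv z^{s_e}\lambda_e\not\equiv0\pmod{tM}.$$
*In particular, $y^{p^e-1}F^e\xi\notin t^{p^e}M$.*

*Proof.* Take $w_0=\xi$. Suppose that $y^{p^e-1}F^e\xi=t^{\nu_e}w_e$ and $w_e\equiv z^{s_e}\lambda_e$ modulo $tM$. Applying $F$ to the congruence gives
$$Fw_e\equiv z^{ps_e}F\lambda_e\pmod{t^pM}.\tag{5}$$
By (4), the right side is congruent to $\Delta^{s_e}F\lambda_e$ modulo $tM$. This element of $E$ is nonzero, because its multiple $\lambda_{e+1}$ is nonzero. Hence $w_e\notin tM$.

To construct $w_{e+1}$, note that $f^pF\lambda_e=0$, so
$$y^pF\lambda_e=(f^p-t^pz^p)F\lambda_e\in t^pM.$$
Therefore, after multiplying (5) by $y^{p-1}$, we may use (4) to replace $z^p$ by $\Delta$. Expanding $y^{p-1}=(f-tz)^{p-1}$ in characteristic $p$ gives
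$$y^{p-1}Fw_e\equiv\sum_{j=0}^{p-1}(tz)^jf^{\,p-1-j}\Delta^{s_e}F\lambda_e\pmod{t^pM}.$$
By (2), the term with $j=s_{e+1}$ is $(tz)^{s_{e+1}}\lambda_{e+1}$. The earlier terms are multiples of $f\lambda_{e+1}=0$. Since $s_{e+1}<p$, we obtain
$$y^{p-1}Fw_e=t^{s_{e+1}}w_{e+1}\quad\text{with}\quad w_{e+1}\equiv z^{s_{e+1}}\lambda_{e+1}\pmod{tM}.$$
Finally,
$$y^{p^{e+1}-1}F^{e+1}\xi=y^{p-1}F(t^{\nu_e}w_e)=t^{\nu_{e+1}}w_{e+1}.$$
This completes the induction. The last assertion follows because $\nu_e<p^e$ and $t$ is injective on $M$. ∎

Suppose that $g\in\mathfrak mB$ has a compatible system of roots. Then $g$ kills $\xi$ in $M/tM$, that is, $g^\flat\xi\in tM$. Applying $F^e$ shows that
$$g\in\mathfrak mB\quad\Longrightarrow\quad(g^\flat)^{p^e}F^e\xi\in t^{p^e}M.\tag{6}$$
Taking $g=f^{1-1/p^e}$ and comparing with Lemma 3, we conclude that
$$f^{1-1/p^e}\notin\mathfrak mB\qquad\text{for every }e.\tag{7}$$

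## 4. Proof of part (a)

We recall a consequence of Matlis duality. Let $R'$ be a complete Noetherian local ring, let $H$ be the injective hull of its residue field, and let $\eta$ generate the socle of $H$.

**(M)** *If $P$ is an $R'$-algebra and $\eta\otimes1\ne0$ in $H\otimes_{R'}P$, then $R'\to P$ splits as a map of $R'$-modules.*

Indeed, $H\to H\otimes P$ is then injective, so it has a retraction. The adjoint map $P\to\operatorname{End}(H)=R'$ sends $1$ to $1$.

From now on, $H$ and $\eta$ refer to $R'=R$.

**Lemma 4.** *If $f=g\ell$ in $B$ and $g\notin\mathfrak mB$, then $\eta\otimes1\ne0$ in $H\otimes_RB/\ell B$.*

*Proof.* Since $B/fB$ is flat over $R$, the inclusion of the socle of $H$ induces an injection $B/\mathfrak mB\to H\otimes_RB/fB$. Hence $\eta\otimes g\ne0$. This element is the image of $\eta\otimes1$ under the map induced by $B/\ell B\xrightarrow{\,g\,}B/fB$. ∎

**Lemma 5.** *Let $P$ be an $R$-algebra such that $R\to P$ splits as a map of $R$-modules. Put $Y=\operatorname{Spec}P\setminus V(x_0,\dots,x_N)$. Then the natural morphism $\pi\colon Y\to X$ is affine, and $\mathcal O_X\to\pi_*\mathcal O_Y$ splits.*

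*Proof.* We have $\pi^{-1}(D_+(x_i))=\operatorname{Spec}P[1/x_i]$, so $\pi$ is affine.

Put $G=C[x]/(f)$. The faithfully flat map $C\to W(k)$ has a $C$-linear retraction by (M). Applying it to coefficients gives a $G$-linear map $R\to C[[x]]/(f)=\prod_mG_m$. Composing with a retraction $P\to R$, we get a $G$-linear map
$$\sigma\colon P\to\prod_mG_m,\qquad\sigma(1)=1.$$
For $b\in P$ and a homogeneous denominator $h\in G$, send
$$b/h\longmapsto\sigma(b)_{\deg h}/h.$$
By $G$-linearity, this rule is well defined, $\mathcal O_X$-linear and compatible with restriction to standard open sets. It gives a retraction $\pi_*\mathcal O_Y\to\mathcal O_X$. ∎

*Proof of (a).* Let $P$ be the $p$-adic completion of $B/(f^{1/p^\infty})$. Every element of $H$ is killed by a power of $p$, so
$$H\otimes_RP=\varinjlim_e\ H\otimes_RB/f^{1/p^e}B.$$
By (7) and Lemma 4, the element $\eta\otimes1$ is nonzero at every stage, and hence in the limit. So $R\to P$ splits by (M).

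Lemma 5 now gives an affine morphism $\pi\colon Y\to X$ for which $\mathcal O_X\to\pi_*\mathcal O_Y$ splits. The scheme $Y$ is covered by the $\operatorname{Spec}P[1/x_i]$, whose $p$-adic completions are perfectoid by (P3). Thus $X$ is perfectoid split. ∎

This completes the proof of Theorem A.

## 5. Proof of part (b)

Assume that $a>0$ and $N\ge2$. Then $R/p$ is a hypersurface of dimension at least $2$ with at most an isolated singularity, so it is normal. It follows that $R$ is a normal domain and that $X$ is normal and integral.

By (P4), take $B$ to be an $A^+$-algebra, and choose all systems of roots in $A^+$.

Since $a>0$, the degree of $\lambda_e$ tends to $-\infty$. By Lemma 1, we can fix $e$ with $I\lambda_e\ne0$. Lemma 2 then shows that $s_e=0$ and that $f_i\lambda_e\ne0$ for some $i$.

**Claim.** *If $g$ divides $f$ in $A^+$ and $g\lambda_e\ne0$ in $M/tM=E\otimes_SB/p$, then $g\notin\mathfrak mB$.*

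*Proof.* Choose compatible roots of $g$ in $A^+$. The quotients $f^{1/p^j}/g^{1/p^j}$ lie in the normal domain $A^+$ and are compatible, so $g^\flat$ divides $y$. If $g\in\mathfrak mB$, then (6) and Lemma 3 give
$$t^{\nu_e}g^\flat w_e=g^\flat y^{p^e-1}F^e\xi\in t^{p^e}M.$$
Hence $g^\flat w_e\in tM$. Since $s_e=0$, this says that $g\lambda_e=0$ in $M/tM$. ∎

We now find such a $g$. As $k$ is infinite, there is $c\in k^{N+1}$ with $f(c)\ne0$ and $\sum_ic_if_i\lambda_e\ne0$. The grading is no longer needed for this step. Choose $W(k)$-linear coordinates $T,T_1,\dots,T_N$ on $A$ such that
$$\partial/\partial T\equiv\sum_i c_i\partial_i\pmod p.$$
Put $A_0=W(k)[[T_1,\dots,T_N]]$, with absolute integral closure $A_0^+\subset A^+$.

The restriction of $f\bmod p$ to the $T$-axis is nonzero. By Weierstrass preparation, $f=Uh$ with $U\in A^\times$ and $h\in A_0[T]$ distinguished, and $R=A_0[T]/(h)$.

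Factor $h=\prod_j(T-\alpha_j)$ with $\alpha_j\in A_0^+$, and put $g_j=f/(T-\alpha_j)\in A^+$. The product rule gives
$$\frac{\partial f}{\partial T}\equiv\sum_jg_j\pmod{fA^+}.$$
In $M/tM$ we have $f\lambda_e=0$ and $(\partial f/\partial T)\lambda_e\ne0$. So $g_j\lambda_e\ne0$ for some $j$. By the Claim, Lemma 4 and (M), the map $R\to B/(T-\alpha_j)B$ splits.

This map factors through the $A_0$-algebra map $R\to A_0^+$ given by $T\mapsto\alpha_j$. Since $R$ is a domain and a finite extension of $A_0$, the latter map identifies $A_0^+$ with $R^+$. Therefore $R\to R^+$ splits.

Apply Lemma 5 with $P=R^+$. The resulting scheme $Y$ is normal and integral, has algebraically closed function field, and dominates $X$. So $\pi\colon Y\to X$ factors through every finite surjection $\rho\colon Z\to X$ with $Z$ integral. The retraction of $\mathcal O_X\to\pi_*\mathcal O_Y$ then gives a retraction of $\mathcal O_X\to\rho_*\mathcal O_Z$. This proves (b). ∎

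## 6. Abstract lifts and Theorem B

Theorem B concerns arbitrary proper flat lifts. For completeness, we include the standard argument that these are hypersurfaces; compare [Y1, Proposition 3.1].

As in [Y1, §3.1], a smooth weighted hypersurface $X_0$ is understood to have positive dimension and to carry the line bundle $\mathcal O(1)$, with tensor powers $\mathcal O(m)$. Its punctured cone is then a $\mathbb G_m$-torsor over $X_0$, so $X_0$ is quasi-smooth. It is Fano when $d<Q$ and Calabi–Yau when $d=Q$.

**Lemma 6.** *Suppose that $d<Q$, or that $d=Q$ and $\dim X_0\ne2$. Then every proper flat lift $X$ of $X_0$ over $C$ is a hypersurface with the same weights and degree.*

*Proof.* Let $\bar G$ be the homogeneous coordinate ring of $X_0$. It is Cohen–Macaulay of dimension $N\ge2$, and its top local cohomology vanishes in degrees greater than $d-Q$. Hence
$$\bar G=\bigoplus_{m\ge0}H^0(X_0,\mathcal O(m)),\qquad H^2(X_0,\mathcal O)=0,\qquad H^1(X_0,\mathcal O(m))=0\quad(m\ge1).$$
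By the vanishing of $H^2$ and Grothendieck's existence theorem, $\mathcal O(1)$ lifts to an ample line bundle $L$ on $X$.

The ring $G=\bigoplus_{m\ge0}H^0(X,L^m)$ is $C$-flat and has $G_0=C$. The vanishing of $H^1$ gives $G/p=\bar G$. Lifting the variables gives a graded map $C[x]\to G$, which is surjective by Nakayama's lemma in each degree. By flatness and Nakayama's lemma again, its kernel is generated by a lift of the equation of $X_0$. Finally, $X=\operatorname{Proj}G$. ∎

Lemma 6 and part (b) prove Theorem B.

If $p\ge\dim X_0=N-1$, the left side of $(*)$ is at least $(Q-d)(p^2+1)$, which exceeds $1$ in the Fano case. This recovers the final assertion of [Y1, Theorem B]: every unramified lift is globally $+$-regular when $p\ge\dim X_0$ and $p\nmid d$. In ordinary projective space $\varepsilon\le1$, so there this assertion also holds when $p\mid d$.
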